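\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}

\title{A short proof of efficient deterministic approximate counting\\
for low-degree polynomial threshold functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De and Servedio showed that the fraction of points of $\{-1,1\}^n$ satisfying a degree-$d$ polynomial threshold function (PTF) can be estimated deterministically, with additive error $\eps$, in time $O_{d,\eps}(1)\cdot\poly(n^d)$. Their proof rests on Malliavin calculus and on a nested decomposition of Gaussian polynomials. We give a short elementary proof, which also yields the explicit running time $2^{(d/\eps)^{O(d)}}\cdot\poly(n^d)$. It has two ingredients:
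\begin{itemize}
\item An invariance principle for \emph{spliced} strings. Take a $4d$-wise independent table of signs with constantly many rows, cut its columns into constantly many blocks, and copy each block from a random row. We show that a regular PTF cannot tell the resulting string from a Gaussian vector.
\item A brief proof of a regularity lemma for PTFs, which reduces the general case to the regular one.
\end{itemize}
The only analytic results we quote are Bonami's fourth moment inequality and the Carbery--Wright inequality. As an application, we obtain the same running time for PTFs over Gaussian space.
\end{abstract}

\section{Introduction}

Random sampling estimates the acceptance probability of any efficiently computable Boolean function to within a small additive error. A basic task in unconditional derandomization is to do the same deterministically for concrete classes of functions. This paper concerns \emph{degree-$d$ polynomial threshold functions} (PTFs), that is, functions $\sign(p(x))$ on $\{-1,1\}^n$ where $p$ is a real polynomial of degree at most $d$. For this class De and Servedio \cite{DS14} found an algorithm whose running time has an exponent of $n$ that does not depend on the accuracy.

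\medskip\noindent{\bf Our main result.}
We give a new and much shorter proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Given a polynomial $p$ of degree at most $d$ over $\{-1,1\}^n$ and $0<\eps\le 1/2$, a deterministic algorithm can compute, in time $2^{(d/\eps)^{O(d)}}\cdot\poly(n^d)$, a number $\tilde v\in[0,1]$ with
\[
\Big|\tilde v-\Pr_{x\sim\{-1,1\}^n}[p(x)\ge 0]\Big|\le\eps .
\]
\end{theorem}

Here and below, the constants hidden by $O(\cdot)$ and $\poly(\cdot)$ are absolute. Theorem 1 of \cite{DS14} is the same statement with an unspecified factor $O_{d,\eps}(1)$ in place of $2^{(d/\eps)^{O(d)}}$. Bounds derived from the decomposition of \cite{DS14} have Ackermann-type growth; see the discussion in \cite{GKR18}.

\medskip\noindent{\bf Related work.}
For $d=1$ even multiplicative approximation is possible in deterministic polynomial time \cite{GKMSVV11}. For $d=2$, De, Diakonikolas and Servedio \cite{DDS13} achieved additive error $\eps$ in time $\poly(n,2^{\poly(1/\eps)})$. For general $d$, the proof in \cite{DS14} first passes to Gaussian space, using the regularity lemma of \cite{DSTW10} and the invariance principle of \cite{MOO10}. It then approximates $p$ by a function of boundedly many ``eigenregular'' polynomials, and shows by Malliavin calculus and Stein's method that these are jointly almost Gaussian. Servedio and Tan \cite{ST21} later gave another reduction from Boolean to Gaussian counting.

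A second route to deterministic counting is to enumerate the seeds of a pseudorandom generator. Meka and Zuckerman \cite{MZ13} gave a generator for PTFs with seed length $(d/\eps)^{O(d)}\log n$. The dependence on $\eps$ was improved in \cite{Kan12}, and much better parameters are known in Gaussian space \cite{Kan14,OSTK21,KM22,DK26}. In all of these bounds $\log n$ is multiplied by a growing function of $1/\eps$, so they do not give Theorem~\ref{thm:main}.

\medskip\noindent{\bf Our approach.}
Call a multilinear polynomial $p$ \emph{$\tau$-regular} if no variable has influence larger than $\tau\E[p(x)^2]$. The heart of the proof is the following algorithm for regular polynomials.

\begin{theorem}\label{thm:regular}
There are an absolute constant $C\geq 1$ and a deterministic procedure {\bf Count-Regular} such that the following holds. Let $1/\tau$ be a positive integer and let $p$ be a $\tau$-regular multilinear polynomial of degree at most $d$ in $n$ variables. On input $p$ and $\tau$, the procedure runs in time $2^{\poly(d/\tau)}\cdot\poly(n^d)$ and returns a number in $[0,1]$ that is within $Cd\tau^{1/(8d)}$ of both
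\[
\Pr_{x\sim\{-1,1\}^n}[p(x)\ge0]\qquad\text{and}\qquad\Pr_{G\sim N(0,1)^n}[p(G)\ge0].
\]
\end{theorem}

Theorem~\ref{thm:main} follows by fixing influential variables until the polynomial becomes regular. We now describe the two steps.

\medskip\noindent{\bf First contribution: Splicing.}
The closest earlier work is that of Meka and Zuckerman \cite{MZ13}. For regular PTFs they divide the variables into $t=O_{d,\eps}(1)$ blocks and fill each block with a $4d$-wise independent string. They analyze this by replacing one block at a time, adapting the Lindeberg argument of \cite{MOO10}. Every block has its own seed, so there are $n^{O(dt)}$ strings to enumerate.

We keep their blocks and their replacement argument, but use just one long seed. It generates a $4d$-wise independent table with $m=O_{d,\eps}(1)$ rows and $n$ columns, and each block is copied from a random row of this table. This leaves only $(2mn)^{4d}\cdot m^t$ strings. The blocks are no longer independent, and for a given table the first two moments of a block are no longer exactly right. However, the error in each moment is a polynomial of degree at most $2d$ in the entries of the table. Its mean square is therefore the same as for a truly random table, where it is the variance of an average of $m$ independent samples. This observation takes the place of both the central limit theorem and the decomposition of \cite{DS14}.

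The idea of shrinking a polynomial to constant size with a random matrix, and controlling the error by a variance computation, comes from Ghazi, Kamath and Raghavendra \cite{GKR18}. They used it to avoid eigenregular polynomials in problems about noise stability. Their reduction is randomized and is designed to preserve correlations between polynomials.

\medskip\noindent{\bf Second contribution: A shorter regularity argument.}
Regularity lemmas for PTFs are due to Diakonikolas, Servedio, Tan and Wan \cite{DSTW10} and to Harsha, Klivans and Meka \cite{HKM14}. We follow their plan of succeeding with constant probability and then repeating. For the basic step we use a potential argument of the kind familiar from regularity lemmas for bounded functions (see \cite{Jon16}), in place of an analysis of the ``critical index.'' Since we compare influences with $\E[p(x)^2]$ and not with the variance, nearly constant polynomials need no separate treatment.

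\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and states the three standard facts that we use. Section~\ref{sec:splice} proves the invariance principle, and Section~\ref{sec:tree} the regularity lemma. Section~\ref{sec:combine} deduces Theorems~\ref{thm:regular} and~\ref{thm:main}. Section~\ref{sec:gauss}, which is not needed for Theorem~\ref{thm:main}, treats Gaussian space.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

Throughout, $d\ge1$ and $1/\tau$ are positive integers, $x$ is uniform on $\{-1,1\}^n$, and $G\sim N(0,1)^n$. For a multilinear polynomial $p=\sum_{|S|\le d}p_S\prod_{i\in S}x_i$ we write
\[
\|p\|^2=\sum_S p_S^2,\qquad \Inf_i(p)=\sum_{S\ni i}p_S^2,\qquad \Inf(p)=\sum_{i=1}^n\Inf_i(p)\le d\|p\|^2 .
\]
We say that $p$ is \emph{$\tau$-regular} if $\Inf_i(p)\le\tau\|p\|^2$ for all $i$. In particular, the zero polynomial is $\tau$-regular.

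\begin{fact}[Bonami's inequality; see {\cite[Section 9.1]{OD14}}]\label{fact:bonami}
Let $Y_1,\dots,Y_n$ be independent, each either a uniform sign or a standard Gaussian. If $q$ is multilinear of degree at most $d$, then $\E[q(Y)^2]=\|q\|^2$ and $\E[q(Y)^4]\le 9^d\|q\|^4$.
\end{fact}

\begin{fact}[Carbery--Wright {\cite[Theorem 8]{CW01}}]\label{fact:cw}
If $q$ is a polynomial of degree at most $d$ with $\E[q(G)^2]=1$, then $\Pr[|q(G)|\le\delta]=O(d\delta^{1/d})$ for all $\delta>0$.
\end{fact}

A random string of signs is \emph{$k$-wise independent} if every set of at most $k$ coordinates is uniformly distributed. A polynomial of degree at most $k$ has the same expectation on such a string as on a uniform one.

\begin{fact}[see \cite{ABI86}]\label{fact:kwise}
In deterministic time $(2N)^{O(k)}$ one can construct a list of at most $(2N)^k$ strings in $\{-1,1\}^N$ such that a uniformly random member of the list is $k$-wise independent.
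\end{fact}

(Take a field of characteristic two with between $N$ and $2N$ elements. For each univariate polynomial of degree less than $k$, list the first bits of its values at $N$ fixed points.)

\subsection{The model}

The input polynomial is given by its coefficients. Over $\{-1,1\}^n$ we may assume that it is multilinear, by substituting $x_i^2=1$. As in \cite{DS14}, we count operations on real numbers at unit cost. Our algorithms use only exact arithmetic and comparisons, and each number they compute from the input is a linear or quadratic expression in its coefficients. For rational inputs, our time bounds therefore also hold for bit operations, up to a factor polynomial in the input length.

\section{An invariance principle for spliced strings}\label{sec:splice}

In this section we show that a regular PTF accepts a spliced string and a Gaussian vector with almost the same probability. We begin with the two definitions needed for the statement.

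\begin{definition}
A partition $B_1,\dots,B_t$ of $[n]$ is \emph{$\tau$-balanced} for $p$ if $t\le 2d/\tau$ and $\sum_{i\in B_j}\Inf_i(p)\le2\tau\|p\|^2$ for every $j$.
\end{definition}

\begin{definition}
Fix a partition $B_1,\dots,B_t$ of $[n]$, and let $Z\in\{-1,1\}^{m\times n}$ be a table with rows $Z^1,\dots,Z^m$. For $u\in[m]^t$, the \emph{splice} $Z[u]\in\{-1,1\}^n$ is the string that agrees with row $Z^{u_j}$ on block $B_j$, for every $j$.
\end{definition}

\begin{theorem}\label{thm:splice}
Let $p$ be multilinear of degree at most $d$, let $B_1,\dots,B_t$ be $\tau$-balanced for $p$, and let $m=1/\tau^2$. Let $Z$ be a random $m\times n$ table of signs whose $mn$ entries are $4d$-wise independent, and let $u\in[m]^t$ be uniform and independent of $Z$. Then
\[
\big|\Pr[p(Z[u])\ge0]-\Pr[p(G)\ge0]\big|=O\big(d\tau^{1/(8d)}\big).
\]
\end{theorem}

\begin{remark}\label{rem:uniform}
If $Z$ is a uniformly random table, then $Z[u]$ is uniform on $\{-1,1\}^n$. So Theorem~\ref{thm:splice} also compares the cube with Gaussian space, and we will not need to quote the invariance principle of \cite{MOO10}.
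\end{remark}

\subsection{Proof of Theorem~\ref{thm:splice}}

The case $p=0$ is trivial, so we may rescale $p$ to have $\|p\|=1$. The theorem follows in the usual way from its analogue for smooth test functions, which we prove in Section~\ref{sec:smooth}.

\begin{lemma}\label{lem:smooth}
In the setting of Theorem~\ref{thm:splice}, suppose that $\|p\|=1$. If $\phi:\R\to\R$ is a $C^3$ function with $|\phi'|,|\phi''|,|\phi'''|\le K$ everywhere, then
\[
\big|\E[\phi(p(Z[u]))]-\E[\phi(p(G))]\big|\le 8d\,3^dK\sqrt\tau .
\]
\end{lemma}

Fix a $C^3$ function $\psi:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put $\delta=\tau^{1/8}$, $\phi_-(s)=\psi(s/\delta)$ and $\phi_+(s)=\psi(1+s/\delta)$. Then $\phi_-\le\one_{[0,\infty)}\le\phi_+$, and the three functions agree outside $[-\delta,\delta]$. Applying Lemma~\ref{lem:smooth} to $\phi_-$ and $\phi_+$, with $K=O(\delta^{-3})$, and then Fact~\ref{fact:cw}, we obtain
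\[
\big|\Pr[p(Z[u])\ge0]-\Pr[p(G)\ge0]\big|
\le O\big(d\,3^d\tau^{1/8}\big)+\Pr[|p(G)|\le\delta]
= O\big(d(3\gamma)^d+d\gamma\big),
\]
where $\gamma=\tau^{1/(8d)}$. If $\gamma\le1/3$ this is $O(d\gamma)$, and if $\gamma>1/3$ the theorem is trivial. \qed

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{sec:smooth}

Take $G$ independent of $(Z,u)$. The only property of $Z$ that we use is the following.
\begin{quote}
$(\ast)$\quad If a random variable is, for each fixed $u$ and $G$, a polynomial of degree at most $4d$ in the entries of $Z$, then its expectation may be computed as though $Z$ were uniform.
\end{quote}
For $0\le j\le t$, let $H_j$ agree with $Z[u]$ on $B_1\cup\dots\cup B_j$ and with $G$ elsewhere. Thus $H_0=G$ and $H_t=Z[u]$. Since $t\le2d/\tau$, it suffices to show for each $j\in[t]$ that
\begin{equation}\label{eq:step}
\big|\E[\phi(p(H_j))]-\E[\phi(p(H_{j-1}))]\big|\le4\cdot3^dK\tau^{3/2}.
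\end{equation}

Fix $j$ and put $B=B_j$. The vectors $H_{j-1}$ and $H_j$ have the same restriction $W$ to the coordinates outside $B$, and we write $H_{j-1}=(W,G_B)$ and $H_j=(W,Z^{u_j}_B)$. Split the polynomial as
\[
p(w,v)=a(w)+b(w,v),
\]
where $v$ denotes the variables in $B$, $w$ denotes the others, and $b$ consists of the monomials that meet $B$. Then $\|b\|^2\le\sum_{i\in B}\Inf_i(p)\le2\tau$.

Let $H$ be either $H_{j-1}$ or $H_j$. If $Z$ is uniform, then the coordinates of $H$ are independent signs and Gaussians. Hence $(\ast)$ and Fact~\ref{fact:bonami} give
\begin{equation}\label{eq:moments}
\E[b(H)^2]\le2\tau\qquad\text{and}\qquad\E[b(H)^4]\le4\cdot9^d\tau^2 ,
\end{equation}
and so $\E[|b(H)|^3]\le(8\cdot9^d\tau^3)^{1/2}\le3^{d+1}\tau^{3/2}$ by Cauchy--Schwarz.

Now expand $\phi(p(H_j))$ and $\phi(p(H_{j-1}))$ to second order about $a(W)$. The constant terms cancel, and each remainder is at most $K|b(H)|^3/6$ in absolute value. The left side of \eqref{eq:step} is therefore at most
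\begin{equation}\label{eq:taylor}
\sum_{r=1}^2\frac1{r!}\Big|\E\Big[\phi^{(r)}(a(W))\cdot\big(b(H_j)^r-b(H_{j-1})^r\big)\Big]\Big|\;+\;3^dK\tau^{3/2}.
\end{equation}
Both $u_j$ and $G_B$ are independent of the pair $(Z,W)$. So, conditioned on $(Z,W)$, the expectation of $b(H_j)^r-b(H_{j-1})^r$ is
\[
\Delta_r=\frac1m\sum_{\ell=1}^m b(W,Z_B^\ell)^r-\mu_r(W),\qquad\text{where }\mu_r(w)=\E[b(w,G_B)^r].
\]
It follows that the $r$-th summand in \eqref{eq:taylor} is at most $K\E[|\Delta_r|]/r!$.

We come to the key step. For fixed $u$ and $G$, each coordinate of $W$ is either a constant or an entry of $Z$. Hence $\Delta_r$ is a polynomial of degree at most $rd\le2d$ in the entries of $Z$, and by $(\ast)$ we may compute $\E[\Delta_r^2]$ as though $Z$ were uniform. In that case $Z_B^1,\dots,Z_B^m$ are independent uniform strings. They are also independent of $W$, which involves no column in $B$. Moreover $\E[b(w,Z_B^\ell)^r]=\mu_r(w)$ for $r=1,2$, because a multilinear polynomial has the same first two moments on uniform signs as on Gaussians. Thus, given $W$, the variable $\Delta_r$ is the deviation of an average of $m$ independent samples from its mean. By \eqref{eq:moments} and $m=1/\tau^2$,
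\[
\E[\Delta_r^2]\le\frac1m\E[b(H_j)^{2r}]\le4\cdot9^d\tau^3\qquad(r=1,2).
\]
So $\E[|\Delta_r|]\le2\cdot3^d\tau^{3/2}$, and \eqref{eq:taylor} is at most $(2+1+1)\cdot3^dK\tau^{3/2}$. This proves \eqref{eq:step} and the lemma. \qed

\section{Decomposing a polynomial into regular restrictions}\label{sec:tree}

In this section we show that a polynomial usually becomes regular after a bounded number of influential variables have been fixed.

For a multilinear polynomial $p$, define a decision tree $\T(p)$ recursively. If $p$ is $\tau$-regular, then $\T(p)$ is a single leaf labeled $p$. Otherwise the root queries the first variable $x_i$ with $\Inf_i(p)>\tau\|p\|^2$. Its subtrees are $\T(p_+)$ and $\T(p_-)$, where $p_\pm$ is obtained from $p$ by setting $x_i=\pm1$. We regard $p_\pm$ as polynomials in all $n$ variables that do not depend on $x_i$. No variable is queried twice on a path, so the tree is finite. Let $T_p(x)$ be the depth of the leaf reached by $x$.

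\begin{theorem}\label{thm:tree}
Let $p$ be multilinear of degree at most $d$, let $0<\eta<1$, and put
$D=(2d/\tau)\cdot\lceil4\cdot9^d\ln(1/\eta)\rceil$. Then $\Pr[T_p(x)>D]\le\eta$.
\end{theorem}

\noindent{\bf Discussion.}
Each query uses up some of the total influence. This bounds the average depth when each input $x$ is weighted by $p(x)^2$. Bonami's inequality then lets us remove the weights.

\begin{lemma}\label{lem:potential}
Every multilinear polynomial $p$ satisfies $\tau\E[T_p(x)p(x)^2]\le\Inf(p)$.
\end{lemma}

\begin{proof}
We use induction on the depth of $\T(p)$. If $p$ is $\tau$-regular, the left side is zero. Otherwise let $x_i$ be the variable at the root, and write $p=f+x_ig$ with $f,g$ free of $x_i$, so that $p_\pm=f\pm g$. For $k\ne i$, the average of $\Inf_k(p_+)$ and $\Inf_k(p_-)$ is $\Inf_k(f)+\Inf_k(g)=\Inf_k(p)$, while $\Inf_i(p_\pm)=0$. By the choice of $i$ and the inductive hypothesis,
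\[
\tau\E[T_p\,p^2]=\tau\|p\|^2+\frac12\sum_{\pm}\tau\E[T_{p_\pm}p_\pm^2]
\le\Inf_i(p)+\frac12\sum_\pm\Inf(p_\pm)=\Inf(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Put $L=2d/\tau$. We first show that every multilinear $q$ of degree at most $d$ satisfies
\begin{equation}\label{eq:round}
\Pr[T_q(x)\le L]\ge 9^{-d}/4 .
\end{equation}
This is trivial for $q=0$, and rescaling $q$ does not change $T_q$, so assume $\|q\|=1$. Lemma~\ref{lem:potential} gives $\E[q^2\one_{T_q>L}]\le\E[T_q\,q^2]/L\le d/(\tau L)=1/2$. By Cauchy--Schwarz and Fact~\ref{fact:bonami},
\[
\tfrac12\le\E[q^2\one_{T_q\le L}]\le\big(9^d\Pr[T_q\le L]\big)^{1/2},
\]
which is \eqref{eq:round}.

The subtree below any node of $\T(p)$ is $\T(q)$ for a restriction $q$ of $p$. Conditioned on reaching that node, the unqueried variables are still uniform. Applying \eqref{eq:round} at the internal nodes of depths $0,L,2L,\dots$ gives $\Pr[T_p(x)>kL]\le(1-9^{-d}/4)^k$ for every integer $k\geq0$. For $k=\lceil4\cdot9^d\ln(1/\eta)\rceil$ this is at most $\eta$.
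\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Deterministic approximate counting over $\{-1,1\}^n$}\label{sec:combine}

\subsection{Regular polynomials: Proof of Theorem~\ref{thm:regular}}

\begin{framed}
\noindent{\bf Count-Regular}

\smallskip\noindent{\bf Input:} $\tau$, and a $\tau$-regular multilinear polynomial $p$ of degree at most $d$.

\noindent{\bf Output:} An estimate of the probability that $p\ge0$.
\begin{enumerate}
\item Form blocks $B_1,\dots,B_t$ by adding $1,\dots,n$ in order to the current block, closing a block as soon as the sum of its influences exceeds $\tau\|p\|^2$.
\item Put $m=1/\tau^2$. Use Fact~\ref{fact:kwise}, with $N=mn$ and $k=4d$, to construct a list $\mathcal Z$ of $m\times n$ tables.
\item Return the fraction of pairs $(Z,u)\in\mathcal Z\times[m]^t$ for which $p(Z[u])\ge0$.
\end{enumerate}
\end{framed}

By regularity, the influences in each block sum to at most $2\tau\|p\|^2$. Since $\Inf(p)\le d\|p\|^2$, at most $d/\tau$ blocks are closed, so $t\le d/\tau+1\le2d/\tau$. The partition is therefore $\tau$-balanced.

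By Theorem~\ref{thm:splice}, the output is within $O(d\tau^{1/(8d)})$ of $\Pr[p(G)\ge0]$. By the same theorem applied to a uniform table (Remark~\ref{rem:uniform}), so is $\Pr[p(x)\ge0]$. The triangle inequality gives the stated accuracy. Step 3 evaluates $p$ at no more than
\[
(2mn)^{4d}\cdot m^t\le(2n/\tau^2)^{4d}\cdot\tau^{-4d/\tau}
\]
points, so the running time is $2^{\poly(d/\tau)}\cdot\poly(n^d)$. \qed

\subsection{Arbitrary polynomials: Proof of Theorem~\ref{thm:main}}

Put $1/\tau=\lceil2Cd/\eps\rceil^{8d}$, so that $Cd\tau^{1/(8d)}\le\eps/2$. Let $D$ be as in Theorem~\ref{thm:tree} with $\eta=\eps/2$. The algorithm builds $\T(p)$ down to depth $D$. Writing $|\rho|$ for the depth of a leaf $\rho$ of $\T(p)$ and $p_\rho$ for its label, it returns
\[
\tilde v=\sum_{\text{leaves }\rho:\ |\rho|\le D}2^{-|\rho|}\cdot\textbf{Count-Regular}(p_\rho,\tau)\ \in[0,1].
\]
The true probability is $\sum_\rho2^{-|\rho|}\Pr[p_\rho(x)\ge0]$, where the sum is over all leaves. Every $p_\rho$ is $\tau$-regular, so by Theorem~\ref{thm:regular} the leaves of depth at most $D$ contribute a total error of at most $\eps/2$. By Theorem~\ref{thm:tree}, the omitted leaves have total probability at most $\eps/2$. Hence $|\tilde v-\Pr[p(x)\ge0]|\le\eps$.

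The algorithm visits at most $2^{D+1}$ nodes and spends time $2^{\poly(d/\tau)}\cdot\poly(n^d)$ at each. Both $1/\tau$ and $D$ are $(d/\eps)^{O(d)}$, so the total time is $2^{(d/\eps)^{O(d)}}\cdot\poly(n^d)$. \qed

\section{Application of Theorem~\ref{thm:regular}: Counting over Gaussian space}\label{sec:gauss}

Our method also recovers the Gaussian counting theorem of De and Servedio \cite[Theorem 2]{DS14}. We use the device of splitting each variable into many, as in \cite{Kan11,DS14}. It makes the polynomial almost multilinear, and it also makes it regular.

\begin{theorem}\label{thm:gauss}
Given a polynomial $p$ of degree at most $d$ over $\R^n$, not necessarily multilinear, and $0<\eps\le1/2$, a deterministic algorithm can estimate $\Pr[p(G)\ge0]$ to within $\eps$ in time $2^{(d/\eps)^{O(d)}}\cdot\poly(n^d)$.
\end{theorem}

\begin{proof}
We may assume $p\neq0$ and, for the analysis, that $\E[p(G)^2]=1$. Expand $p=\sum_{|\alpha|\le d}c_\alpha\prod_ih_{\alpha_i}(x_i)$ in the monic Hermite polynomials $h_k$. These are orthogonal under $N(0,1)$, with $\E[h_k^2]=k!$ and $h_k'=kh_{k-1}$. Writing $\alpha!=\prod_i\alpha_i!$, we thus have $\sum_\alpha c_\alpha^2\,\alpha!=1$.

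Put $N=(d/\tau)^2$, and let $\tilde p(y)$ be the result of substituting $x_i=(y_{i,1}+\dots+y_{i,N})/\sqrt N$ in $p$. For $Y\sim N(0,1)^{nN}$, the variables $\tilde p(Y)$ and $p(G)$ have the same distribution. Let $q$ be the orthogonal projection of $\tilde p$ onto the multilinear polynomials of degree at most $d$. Suppose that a set $S$ of at most $d$ new variables contains $\alpha_i$ members of the $i$-th group, for each $i$. Gaussian integration by parts gives
\[
q_S=\E\Big[\tilde p(Y)\prod_{s\in S}Y_s\Big]=\E[\partial_S\tilde p(Y)]=N^{-|\alpha|/2}\,c_\alpha\,\alpha! ,
\]
so $q$ is easily computed. There are $\prod_i\binom N{\alpha_i}$ such sets $S$, and hence
\[
\|q\|^2=\sum_\alpha c_\alpha^2\,\alpha!\prod_i\prod_{k=0}^{\alpha_i-1}\Big(1-\frac kN\Big)\ge1-\frac{d^2}N=1-\tau^2 .
\]
Therefore $\E[(\tilde p(Y)-q(Y))^2]\le\tau^2$. If exactly one of $\tilde p(Y)$ and $q(Y)$ is nonnegative, then $|\tilde p(Y)|\le\sqrt\tau$ or $|\tilde p(Y)-q(Y)|>\sqrt\tau$. By Fact~\ref{fact:cw} and Markov's inequality, this has probability at most $O(d\tau^{1/(2d)})+\tau$.

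Finally, the $N$ variables in a group have equal influence on $q$, so each has influence at most $d\|q\|^2/N\le\tau\|q\|^2$. Thus $q$ is $\tau$-regular, and {\bf Count-Regular}$(q,\tau)$ is within $O(d\tau^{1/(8d)})$ of $\Pr[p(G)\ge0]$. A suitable $1/\tau=(d/\eps)^{O(d)}$ makes this error at most $\eps$. The running time is $2^{\poly(d/\tau)}\cdot\poly((nN)^d)$, which is within the stated bound.
\end{proof}

\end{document}
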